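# Anomalous fronts in adjacent half-spaces: sharp position and profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Fisher–KPP equations posed in adjacent half-spaces of $\mathbb R^N$ and coupled through the common boundary. Berestycki, Rossi and Tellini showed that, for an open set of parameters, invasion along the interface is faster than in either medium alone. In the whole of this anomalous regime we locate the front up to $o(1)$ and determine its profile.

Near the interface, every solution with compactly supported datum converges to the same non-planar travelling wave, with delay $\frac{N+2}{2\alpha}\log t$, where $\alpha$ is the decay rate of the wave. The most advanced points of the invasion are not on the interface. They lie at distance of order $\sqrt t$ from it, and their delay is $\frac{N+2-2\theta}{2\alpha}\log t$. The exponent $\theta$ is explicit and takes every value in $(0,\frac12)$ as the exchange rates vary, although the speed does not depend on these rates. The results also cover a hostile half-space and a scalar equation with piecewise constant coefficients.

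## 1. Introduction

This paper deals with the system

$$
\begin{cases}
\partial_tu-D\Delta u=g(u) & y<0,\ t>0,\\
\partial_tv-d\Delta v=f(v) & y>0,\ t>0,\\
D\,\partial_yu=d\,\partial_yv,\quad \varepsilon D\,\partial_yu=\nu v-\mu u & y=0,\ t>0,
\end{cases}\tag{1.1}
$$

where $(x,y)\in\mathbb R^{N-1}\times\mathbb R$, $N\ge2$, and $D,d,\mu,\nu>0$. The constant $\varepsilon\ge0$ is the resistance of the interface. For $\varepsilon=1$ this is the half-space model of [BRT]. For $\varepsilon=0$ and $\mu=\nu$, the two densities form a solution of a single equation in divergence form. The initial datum is always nonnegative, nontrivial, compactly supported and continuous on each closed half-space.

The reactions are locally Lipschitz, vanish at $0$, are $C^{1,\gamma}$ near $0$ for some $\gamma\in(0,1]$, and satisfy the strong KPP condition

$$
s\mapsto g(s)/s\ \text{ and }\ s\mapsto f(s)/s\ \text{ are nonincreasing on }(0,\infty).\tag{1.2}
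$$

The function $g$ is positive on $(0,1)$ and negative on $(1,\infty)$. The function $f$ is either of the same type, with any saturation level, or a mortality term $f(s)=-\rho s$.

System (1.1) was introduced in [BRT] as a thick counterpart of the road-field model of [BRR]. One of the main findings of [BRT] is that the speed along the interface can exceed the KPP speeds of both media. Up to exchanging the half-spaces, this happens exactly when $d>D$, $g'(0)>f'(0)$, and the numbers

$$
\alpha=\sqrt{\frac{g'(0)-f'(0)}{d-D}},\qquad c=D\alpha+\frac{g'(0)}{\alpha}=d\alpha+\frac{f'(0)}{\alpha}
$$

satisfy

$$
b_+:=2d\alpha-c>0,\qquad b_-:=c-2D\alpha>0.\tag{1.3}
$$

The speed is then $c$ ([BRT, Theorems 2.8 and 4.2], where it is called $c_a$ or $c_{m,a}$). We assume these conditions throughout.

The speed locates the front only up to $o(t)$. It says nothing about the profile, and it does not involve $\mu$ or $\nu$. Our purpose is to describe the anomalous front itself. The description is governed by the exponent

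$$
\theta=\frac1\pi\arctan\left(\frac\mu\nu\sqrt{\frac{d\,b_+}{D\,b_-}}\right)\in\Big(0,\frac12\Big).\tag{1.4}
$$

Let $\Phi$ be the classical decreasing planar wave of speed $c$ for the lower medium:
$$D\Phi''+c\Phi'+g(\Phi)=0,\qquad \Phi(-\infty)=1,\qquad \Phi(z)\sim e^{-\alpha z}\ \text{ as }z\to+\infty.$$
Our first result concerns bounded distances from the interface.

**Theorem 1.1.** *System (1.1) has a positive bounded travelling wave $(\mathcal U,\mathcal V)(x\cdot e-ct,y)$, $e\in\mathbb S^{N-2}$, with the following properties.*

*(i) It is strictly decreasing in its first variable $z$ and tends to a positive steady state as $z\to-\infty$. As $z\to+\infty$, locally uniformly in $y$,*
$$(\mathcal U,\mathcal V)\sim z^\theta e^{-\alpha z}\,(1,\mu/\nu).$$

*(ii) For every initial datum there are a continuous function $\mathsf s:\mathbb S^{N-2}\to\mathbb R$ and $\delta>0$ such that, for every $R>0$,*
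$$
(u,v)\Big(t,\Big(ct-\frac{N+2}{2\alpha}\log t+\mathsf s(e)+z\Big)e,\,y\Big)=(\mathcal U,\mathcal V)(z,y)+O(t^{-\delta})
$$
*as $t\to\infty$, uniformly in $e$, $z\ge-R$ and $|y|\le R$.*

*(iii) With $C_*=\pi^{-1/2}\,\Gamma(\frac12-\theta)\,(b_-/4D)^\theta$, locally uniformly in $z$,*
$$\mathcal U\Big(z+\frac1\alpha\log\big(C_*|y|^{2\theta}\big),y\Big)\to\Phi(z)\quad\text{as }y\to-\infty .$$

For $\varepsilon>0$, the steady state in (i) is the one of [BRT, Proposition 2.2 and Theorem 4.1]. Part (iii) shows that the level sets of the wave bend forward in the lower half-space. This suggests that the invasion is led from there, which our second result confirms. For $a\in(0,1)$, let $R_a(t,e)$ be the supremum of the $r\ge0$ such that $u(t,re,y)\ge a$ for some $y\le0$, or $v(t,re,y)\ge a$ for some $y\ge0$.

**Theorem 1.2.** *There is a continuous function $\Psi:(-\infty,0)\to(0,\infty)$, independent of the datum and tending to $0$ at both ends, for which the following holds. Set*
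$$r(t,e)=ct-\frac{N+2-2\theta}{2\alpha}\log t+\mathsf s(e).$$

*(i) As $t\to\infty$, uniformly in $e$ and locally uniformly in $z\in\mathbb R$ and $\eta<0$,*
$$
u\Big(t,\Big(r(t,e)+\frac1\alpha\log\Psi(\eta)+z\Big)e,\ \eta\sqrt t\Big)\to\Phi(z).
$$

*(ii) Uniformly in $e$,*
$$
R_a(t,e)=r(t,e)+\frac1\alpha\log\max\Psi+\Phi^{-1}(a)+o(1).
$$

Thus the exchange rates determine the logarithmic term. As $\mu/\nu$ varies, the coefficient of $-\alpha^{-1}\log t$ in $R_a$ takes every value in $(\frac{N+1}2,\frac{N+2}2)$.

The exponent does not depend on $\varepsilon$. In particular the scalar problem, which is the formal limit $\mu=\nu\to\infty$ proposed for study in [BRT], has the same speed and logarithmic terms as the system with $\mu=\nu$. For example, consider in $\mathbb R^2$
$$\partial_tu=\operatorname{div}(k\nabla u)+r\,u(1-u),\qquad (k,r)=(3,1)\ \text{ for }y>0,\quad (k,r)=(1,3)\ \text{ for }y<0.$$
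Each medium alone has speed $2\sqrt3$. Here $\alpha=1$, $c=4$ and $\theta=\frac13$. Up to constants and $o(1)$, the front crosses the interface at $4t-2\log t$, while its tip is at $4t-\frac53\log t$.

The following picture explains the exponents when $N=2$; it is not used in the proofs. In the moving frame, after weighting by $e^{\alpha z}$, mass is carried forward at speed $b_+$ above the interface and backward at speed $b_-$ below it. Its position is a difference of two occupation times, so it fluctuates on the scale $t$ rather than $\sqrt t$. Returning to a bounded region at time $t$ costs $t^{-3/2}$. Staying ahead of the front costs $t^{\theta-1/2}$ at the beginning of the path and $t^{-\theta}$ at its end. The last cost disappears for a path that ends at depth $\sqrt t$.

We do not treat the non-anomalous parameters, nor the directions transverse to the interface.

**Related works and further comments.** The delay $\frac{3}{2\alpha}\log t$ on the line is due to Bramson [Br], and the coefficient $\frac{N+2}2$ in $\mathbb R^N$ to Gärtner [G]. Convergence with a direction-dependent shift is proved in [RRR], and periodic media are treated in [HNRR2]. From these works, and from [HNRR1, NRR], we take the strategy of comparing with a linear problem with an absorbing barrier and then matching with a wave. Their linear estimates rely on diffusive behavior in the moving frame, which fails here.

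Anomalous speeds for systems on a common domain appear in [WLL, Ho]. For a reducible two-type branching Brownian motion, the anomalous regime has no logarithmic correction [BM]. Spreading speeds for a scalar equation in two half-planes are studied in [BN]. Wang [W] recently studied delays across a semipermeable hyperplane between identical media, where no anomalous speed occurs. Waves with logarithmically bent level sets arise in a Dirichlet half-space [BGKM].

Continuous families of logarithmic coefficients are known when the medium depends on time or on the time horizon [LW, BH, MR], or contains a slowly decaying perturbation [Du]. We know of no earlier example in a fixed medium made of two homogeneous parts, and of no result beyond the speed for (1.1) in the regime (1.3).

The number $\frac12-\theta$ is a persistence exponent of the kind computed by Isozaki and Kotani [IK], and (1.4) comes from Lamperti's arcsine law [La]. The use of a Wiener–Hopf factorization in local time is due to Isozaki [I] and was developed in [BBT]. Those papers estimate survival probabilities, whereas we need pointwise asymptotics of the killed kernel. We obtain them from weighted identities in the spirit of [AD, VW].

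**Structure of the paper.** Section 2 compares (1.1) with a linear problem absorbed on half of the interface. Section 3 determines the long-time behavior of that problem, and Section 4 proves the two theorems. Appendix A contains the computations on occupation times.

## 2. The problem in the moving frame

We write $C$ and $\delta$ for large and small positive constants. They may change from line to line and never depend on $e$. A quantity is *negligible*, written $O(t^{-\infty})$, if it is $O(t^{-n})$ for every $n$. We set
$$L=\log^2t,\qquad \beta=\tfrac{N+2}2,\qquad \theta^*=\tfrac12-\theta,\qquad b_0=\min b_\pm,\qquad \bar s_\pm=\frac{b_\mp}{b_++b_-}.$$

### 2.1. Change of unknown

Let $\mathbf u=u$ for $y<0$ and $\mathbf u=\frac\nu\mu v$ for $y>0$. Then $\partial_t\mathbf u=\mathsf d(y)\Delta\mathbf u+F(y,\mathbf u)$, where $\mathsf d=D$ below the interface, $\mathsf d=d$ above it, and $F(y,\cdot)$ satisfies (1.2). The interface conditions become

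$$
\frac D\mu\partial_y\mathbf u(0^-)=\frac d\nu\partial_y\mathbf u(0^+),\qquad \mathbf u(0^+)-\mathbf u(0^-)=\varepsilon\frac D\mu\partial_y\mathbf u(0^-).\tag{2.1}
$$

If $\varepsilon>0$, we regard $0^-<0^+$ as two distinct points. In all cases we put $o=0^-$.

Let $Y$ be the Markov process with generator $\mathsf d(y)\partial_y^2$ and conditions (2.1). It is the generalized diffusion [IM] whose scale function and speed measure $\mathsf m$ are $\mu y/D$ and $dy/\mu$ below the interface, and $\varepsilon+\nu y/d$ and $dy/\nu$ above it. It is reversible with respect to $\mathsf m$. Solutions of (1.1) are understood as bounded mild solutions, so the comparison principle and the Feynman–Kac formula hold. They are positive for $t>0$.

Fix $e$. For $x'\perp e$ and $\zeta=(z,y)$, define
$$w(t,\zeta,x')=e^{\alpha z}\,\mathbf u\big(t,(ct+z)e+x',y\big).$$
By the choice of $\alpha$ and $c$, this function satisfies (2.1) and

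$$
\partial_tw=\mathsf d(y)\Delta w-b(y)\partial_zw-Aw,\qquad A=\partial_sF(y,0)-\frac{F(y,\mathbf u)}{\mathbf u},\tag{2.2}
$$

where $b=b_+$ above the interface and $b=-b_-$ below it. Large constants are supersolutions for both $\mathbf u$ and $w$. Hence

$$
0\le w\le C\min\{1,e^{\alpha z}\},\qquad 0\le A\le C\min\{1,e^{-\gamma\alpha z}\}.\tag{2.3}
$$

Comparison with the equation for $A=0$ also gives $w\le Ce^{Ct-|\zeta|-|x'|}$.

We call $W(t,\zeta)\ge0$ *admissible*, with constant $K$ and center $z_*$, if it solves (2.1)–(2.2) without the variable $x'$, for some potential $A$, and
$$0\le A\le K\min\{1,e^{-z/K}\},\qquad W\le K\min\{1,(1+t)^Ne^{z/K}\},$$
with $W(0)$ supported in $\{|z-z_*|+|y|\le K\}$. The bounds above show that $\bar w=\int w\,dx'$ is admissible with $z_*=0$, uniformly in $e$. If $N=2$, then $\bar w=w$.

### 2.2. Comparison with a linear problem

Let $X=(Z,Y)$ be the process with generator $\mathsf d\Delta-b\partial_z$, and let $X^*$ be the process with the opposite drift. They are dual for the pairing $\langle\cdot,\cdot\rangle$ given by $dz\,\mathsf m(dy)$. When the variable $x'$ is present, it diffuses with coefficient $\mathsf d(Y)$.

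We kill $X$ on a half-line of the interface:
$$\tau_a=\inf\{s:\ Y_s=o,\ Z_s\le a\},\qquad Q^a_t\chi(\zeta)=\mathbb E_\zeta[\chi(X_t);\ \tau_a>t].$$
We write $Q_t=Q^0_t$. Its adjoint $Q^*_t$ is the semigroup of $X^*$ killed in the same way.

Let $\mathcal M$ be the martingale part of $Z$, and let $\mathcal G_t$ be the event
$$|\mathcal M_{s'}-\mathcal M_s|\le\min\big\{\tfrac{b_0}2(s'-s)+\tfrac L2,\ t^{2/3}\big\}\quad\text{for all }0\le s\le s'\le t.$$
By the exponential martingale inequality, its complement has negligible probability.

**Lemma 2.1.** *Let $W$ be admissible, or let $W=w$. For $0\le s\le t$:*

*(i) $W(t)\le Q^{-L}_{t-s}W(s)+O(t^{-\infty})$ everywhere;*

*(ii) $W(t)\ge Q^{L}_{t-s}\big(W(s)1_{z\ge L}\big)-O(t^{-\infty})$ on $\{z\ge L\}\cup\{y>o\}$;*

*(iii) if $s\ge L^2$, then $W(s)=O(t^{-\infty})$ on $\{z\le L,\ y\ge L^2\}$.*

*Proof.* Since $A\ge0$, the process $W(t-\sigma,X_\sigma)$ is a bounded submartingale. Stop it at $\tau_{-L}$, where $W$ is negligible. This gives (i).

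For (ii), take a path in $\mathcal G_t$ with $\tau_L>t-s$ and $Z_{t-s}\ge L$. If $Y_\sigma\le o$, go back to the last visit to $o$, or to time $0$. There $Z\ge L$, and the drift has been positive since, so $Z_\sigma\ge L/2$. If $Y_\sigma>o$, go forward to the next visit to $o$, or to time $t-s$. The drift is negative in between, so again $Z_\sigma\ge L/2$. The integral of $A$ along the path is therefore negligible, and the Feynman–Kac formula gives (ii).

For (iii), run $X$ for a time $CL$. Up to a negligible probability it stays in $\{y>o\}$ and ends in $\{z\le-L\}$. ∎

## 3. The linearized problem

### 3.1. Decomposition at the interface

We describe a piece of trajectory of $X$ by its *signature* $\xi=(s_+,s_-,z)$. Here $s_\pm$ are the times spent above and below the interface, and $z$ is the decrease of $Z$. For $X^*$, we let $z$ be the increase, which gives the same laws. We write $t(\xi)=s_++s_-$, and $z(\xi)$ for the last coordinate.

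Given $Y$, the variable $z(\xi)$ is normal with mean $\hat z=b_+s_+-b_-s_-$ and variance $2ds_++2Ds_-$. A measure on signatures with this conditional law is called *Gaussian*. The density of its $(s_+,s_-)$-marginal, when it exists, is its *occupation density*. Convolutions of Gaussian measures are Gaussian.

For a measure $J$, we denote by $J[t,z]$ the density of its image under $\xi\mapsto(t(\xi),z(\xi))$, and by $s_\pm J$ and $tJ$ its products with the corresponding weights. Statements on densities hold almost everywhere, which suffices by continuity. At fixed $t$, the normal density has a bounded integral in $s_+$. Consequently,

$$
J[t,z]\le CC_0\quad\text{if $J$ is Gaussian with occupation density at most $C_0$.}\tag{3.1}
$$

Set $a_+=\sqrt d/\nu$, $a_-=\sqrt D/\mu$, and
$$\mathsf k_\ell(s)=\frac{\ell}{2\sqrt\pi\,s^{3/2}}e^{-\ell^2/4s}1_{s>0},$$
whose Laplace transform is $e^{-\ell\sqrt r}$. The laws below are obtained by solving $\mathsf d\phi''=r\phi$ on each side with (2.1).

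Let $P_y$ be the law of the signature up to the first visit to $o$, starting from $y$. Its duration has density $p_y=\mathsf k_{|y|/\sqrt D}$ if $y<o$. If $y>o$, the density is $p_y=\mathbb E\,\mathsf k_{y/\sqrt d+\varepsilon a_+\mathbf e}$, with $\mathbf e$ a standard exponential variable. Thus

$$
p_y(s)\le C\min\{(1+|y|)s^{-3/2},\ y^{-2}\}.\tag{3.2}
$$

Starting from $o$, let $\xi_\ell$ be the signature up to the time when the local time at $o$, normalized by $\mathsf m$, reaches $\ell$. This is a Lévy process. Its components $s_\pm$ are independent subordinators with Laplace exponents
$$\psi_-(r)=a_-\sqrt r,\qquad \psi_+(r)=\frac{a_+\sqrt r}{1+\varepsilon a_+\sqrt r}.$$
Define
$$\Lambda=\int_0^\infty\mathbb P(\xi_\ell\in\cdot)\frac{d\ell}\ell,\qquad G_m=\int_0^\infty\mathbb P\Big(\xi_\ell\in\cdot,\ m+\inf_{\ell'\le\ell}z(\xi_{\ell'})>0\Big)d\ell .$$
Note that $G_m(t(\xi)\le T)\le C/\psi_-(1/T)\le C\sqrt T$.

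Split a path at its first and last visits to $o$, and reverse time. The paths that visit $o$ then contribute $\langle q_t(\cdot,\zeta_1),\chi\rangle$ to $Q_t\chi(\zeta_1)$, where, for $\zeta_i=(z_i,y_i)$,

$$
q_t(\zeta_0,\zeta_1)=\int P_{y_0}(d\xi)\,\big(G_{z_0+z(\xi)}*P_{y_1}\big)\big[t-t(\xi),\ z_1-z_0-z(\xi)\big].\tag{3.3}
$$

We call the three factors the first, middle and last pieces. The middle piece runs from a level $m>0$ to a level $m'>0$ on the interface.

The next lemma is proved in Appendix A. Put
$$\lambda_0(s_+,s_-)=\frac{a_+a_-}{2\pi\sqrt{s_+s_-}\,(a_+^2s_-+a_-^2s_+)},\qquad \kappa=\frac{\lambda_0(\bar s_+,\bar s_-)}{b_++b_-}.$$

**Lemma 3.1.** *(i) On $\{s_+>0\}$, the measure $\Lambda$ has an occupation density $\lambda\le C\lambda_0$, and $|\lambda-\lambda_0|\le Cs_+^{-3/2}s_-^{-3/4}$. On $\{s_+=0\}$, its $s_-$-marginal has density at most $C\min\{s_-^{-1},s_-^{-3/2}\}$.*

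*(ii) The $s_\pm$-marginal of $s_\pm\Lambda$ has a bounded density. The measures $s_+s_-\Lambda$ and $(s_+\Lambda)*(s_-\Lambda)$ have bounded occupation densities.*

*(iii) We have $\int(t\Lambda)[t,z]\,dz\le C$ and $(t\Lambda)[t,z]\le Ct^{-1/2}$. For $t\ge1$, $(t\Lambda)[t,z]$ is at most $C/t$ if $|z|\le b_0t/2$, and equals $\kappa t^{-1}(1+O(t^{-1/4}))$ if $|z|\le t^{1/2}$.*

*(iv) There is $C_0\in\mathbb R$ such that, for $r_1,r_2\ge0$ not both zero, as $T\to\infty$,*
$$\int_{z>0}\big(e^{-(r_1t+r_2z)/T}-e^{-t}\big)\,d\Lambda=\theta\log T+C_0-\int_{\hat z>0}\log(r_1+r_2\hat z)\,\lambda_0(s,1-s)\,ds+o(1),$$
*where $\hat z=b_+s-b_-(1-s)$. The analogous formula holds on $\{z<0\}$, with $|z|$, $|\hat z|$ and $\theta^*$.*

**Lemma 3.2.** *There are measures $H$ on $\{z\ge0\}$ and $H^*$ on $\{z\le0\}$ such that*

$$
G_m=(H^*1_{z>-m})*H,\qquad \sigma H=(\sigma\Lambda1_{z>0})*H,\qquad \sigma H^*=(\sigma\Lambda1_{z<0})*H^*\tag{3.4}
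$$

*for each weight $\sigma\in\{s_+,s_-,t\}$. They have the following properties.*

*(i) The functions $V(m)=H(z<m)$ and $V^*(m)=H^*(z>-m)$ are subadditive. As $m\to\infty$, $V(m)\sim m^\theta$ and $V^*(m)\sim\mathrm{const}\cdot m^{\theta^*}$.*

*(ii) For $T\ge1$, $H(t(\xi)\le T)\le CT^\theta$ and $H^*(t(\xi)\le T)\le CT^{\theta^*}$.*

*(iii) The images of $T^{-\theta}H$ under $\xi\mapsto(t(\xi),z(\xi))/T$ converge to a nonzero measure $H_\infty$, homogeneous of degree $\theta$. The convergence is weak after multiplication by $e^{-t}$.*

*Proof.* Let $e^{-t}H$ be a multiple of the infinitely divisible law without drift and with Lévy measure $e^{-t}\Lambda1_{z>0}$. Writing $r\cdot s=r_+s_++r_-s_-$, we have

$$
\int e^{-r\cdot s-r'z}\,dH=\mathrm{const}\cdot\exp\int_{z>0}\big(e^{-r\cdot s-r'z}-e^{-t}\big)\,d\Lambda.\tag{3.5}
$$

Define $H^*$ likewise on $\{z<0\}$. Differentiation in $r_\pm$ gives the last two identities in (3.4).

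Under the weight $e^{-r\cdot s(\xi_\ell)}$, the process $z_\ell=z(\xi_\ell)$ is a real Lévy process killed at rate $\psi=\psi_+(r_+)+\psi_-(r_-)$. Let $\underline z_\ell$ be its running infimum. The Wiener–Hopf factorization [Be, Theorem VI.5] states that, for $r',r''\ge0$,
$$\psi\int_0^\infty\mathbb E\,e^{-r\cdot s(\xi_\ell)+r''\underline z_\ell-r'(z_\ell-\underline z_\ell)}\,d\ell=\exp\int e^{-r\cdot s}\big[(e^{r''z}-1)1_{z<0}+(e^{-r'z}-1)1_{z>0}\big]d\Lambda .$$
By Frullani's formula, $1/\psi$ is a constant multiple of $\exp\int(e^{-r\cdot s}-e^{-t})\,d\Lambda$. The integral on the left is therefore the product of the transforms of $H^*$ and $H$, once the product of their two constants is suitably chosen. This proves the first identity in (3.4).

By (3.5) and Fristedt's formula [Be, Corollary VI.10], $V$ and $V^*$ are multiples of the renewal functions of the ascending and descending ladder heights of $z_\ell$. Hence they are subadditive. The other statements follow from (3.5), Lemma 3.1(iv), Karamata's theorem and the continuity theorem for Laplace transforms [F, Chapter XIII]. We use the remaining free constant to make $V(m)\sim m^\theta$. ∎

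### 3.2. Harmonic functions and the Green function

The functions $V$ and $V^*$ vanish on $(-\infty,0]$. Define

$$
h(z,y)=\int V(z-z(\xi))\,P_y(d\xi),\qquad h^*(z,y)=\int V^*(z+z(\xi))\,P_y(d\xi).\tag{3.6}
$$

**Lemma 3.3.** *(i) The function $h$ is nondecreasing in $z$, and $h(z+a,y)-h(z,y)\le V(a)$ for $a\ge0$. The same holds for $h^*$ with $V^*$. Moreover, with $z^+$ and $y^\pm$ denoting positive and negative parts,*
$$h\le C\big(1+z^++(y^-)^2\big)^\theta,\qquad h^*\le C\big(1+z^++(y^+)^2\big)^{\theta^*}.$$

*(ii) As $z\to+\infty$, locally uniformly in $y$, $h\sim z^\theta$ and $h^*\sim\mathrm{const}\cdot z^{\theta^*}$. As $y\to-\infty$, $h\sim C_*|y|^{2\theta}$ uniformly in $|z|\le|y|$.*

*(iii) In (3.6), the region $t(\xi)+|z(\xi)|>R$ contributes at most $C(1+|\zeta|)^2R^{-\delta}$.*

*(iv) $Q_t^*h^*=h^*$, and $Q_t1+Q^*_t1\le C(1+|\zeta|)t^{-\delta}$.*

*Proof.* The increment bounds follow from subadditivity. If $y>o$, then $-z(\xi)$ is at most the supremum of a Brownian motion with negative drift, which has an exponential tail. If $y<o$, then $t(\xi)$ has the law of $y^2T_1$, where $T_1$ has density $\mathsf k_{1/\sqrt D}$, and $\mathbb E(b_-T_1)^\theta=C_*$. The case of $h^*$ is symmetric. This proves (i) and, by dominated convergence, (ii). Part (iii) holds because the region in question has probability at most $C(1+|y|)R^{-1/2}$ and $\theta,\theta^*<\frac12$.

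Since $V$ and $V^*$ are unbounded, $z_\ell$ oscillates. Hence $V^*(m+z_\ell)1_{m+\underline z_\ell>0}$ is a martingale [CD, Lemma 1], and the same is true of $V$ and $-z_\ell$. Apply optional stopping at the minimum of $n$ and the local time at time $t$, and let $n\to\infty$. The remainder tends to $0$ because $\sup_{s\le t}|Z^*_s|$ is integrable. This gives $Q_t^*h^*=h^*$.

Finally, let $\varsigma$ be the time at which the local time reaches $t^{1/4}$. Then $\mathbb P(\varsigma>t)\le C(1+|y|)t^{-1/4}$. By the martingale property,
$$\mathbb P(\tau_0>\varsigma,\ Z_\varsigma>t^{1/8})\le Ch(\zeta)t^{-\theta/8}.$$
Given $Y$, the variable $Z_\varsigma$ is normal with variance at least $2Ds_-(\xi_{t^{1/4}})$, and $\mathbb E\,s_-(\xi_\ell)^{-1/2}=C/\ell$. Thus $\mathbb P(0<Z_\varsigma\le t^{1/8})\le Ct^{-1/8}$. The three bounds give the estimate on $Q_t1$, and $Q_t^*1$ is treated in the same way. ∎

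The next lemma contains the key identity, which recombines the two halves of $\Lambda$. Write $H_m=H1_{z<m}$ and $H^*_m=H^*1_{z>-m}$. Their total masses are $V(m)$ and $V^*(m)$.

**Lemma 3.4.** *Let $m,m'>0$ and $\sigma\in\{s_+,s_-,t\}$. Then*

$$
(\sigma G_m)[t,m'-m]=\big(H^*_m*(\sigma\Lambda)*H_{m'}\big)[t,m'-m],\tag{3.7}
$$

$$
(s_+s_-G_m)[t,m'-m]\le CV^*(m)V(m').\tag{3.8}
$$

*For $R\ge1$, the duration marginals of $H_R$ and $H_R^*$ have densities at most $CR^2t^{-2}\log t$ on $t\ge2$. If $m,m'\le R\le t^{1/4}$, then*

$$
t^2G_m[t,m'-m]=\kappa V^*(m)V(m')+O(R^4t^{-1/4}).\tag{3.9}
$$

*Proof.* In $G_m=H^*_m*H$, the weight $\sigma$ falls on one of the two factors. By (3.4), it extracts from that factor a jump $\xi'$ distributed according to $\sigma\Lambda$. Let $\xi$ and $\xi''$ be the remaining points of $H^*$ and $H$.

If the jump comes from $H$, the constraints are $z(\xi')>0$ and $m+z(\xi)>0$. If it comes from $H^*$, they are $z(\xi')<0$ and $m+z(\xi+\xi')>0$. The union of these two disjoint cases is

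$$
m+z(\xi)>0,\qquad m+z(\xi+\xi')>0.\tag{3.10}
$$

When the total displacement is $m'-m$, the second condition reads $z(\xi'')<m'$. This proves (3.7).

With the weight $s_+s_-$, we extract either one jump from $s_+s_-\Lambda$, or one jump from each of $s_+\Lambda$ and $s_-\Lambda$. Removing jumps preserves the constraints $z(\xi)>-m$ and $z(\xi'')<m'$. The left side of (3.8) is therefore at most
$$\Big(H^*_m*\big(s_+s_-\Lambda+(s_+\Lambda)*(s_-\Lambda)\big)*H_{m'}\Big)[t,m'-m].$$
Lemma 3.1(ii) and (3.1) give (3.8).

Let $\upsilon$ be the duration marginal of $H_R$, whose mass is at most $CR$. By (3.4) and Lemma 3.1(iii),
$$t\,\upsilon(t)\le C\int_{[0,t]}\min\Big\{1,\frac R{t-s}\Big\}\,\upsilon(ds).$$
This gives first $\upsilon(t)\le CR/t$. Splitting the integral at $t/2$ then gives $\upsilon(t)\le CR^2t^{-2}\log t$. The proof for $H^*_R$ is identical.

To prove (3.9), use (3.7) with $\sigma=t$. The jump satisfies $|z(\xi')|\le R$. If $\xi$ and $\xi''$ both last at most $t^{3/4}$, the density of the jump is $\kappa t^{-1}(1+O(t^{-1/4}))$. This restriction removes a mass at most $CR^3t^{-3/4}\log t$ from $H^*_m\otimes H_{m'}$. If one of them lasts longer, the contribution to (3.7) is at most
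$$CR^3t^{-3/2}\log t\int_0^t\sup_{|z|\le R}(t\Lambda)[s,z]\,ds\le CR^3t^{-3/2}(R+\log t)\log t .$$
These bounds prove (3.9). ∎

### 3.3. Long-time behavior of the linearized problem

**Proposition 3.5.** *There are $\delta_0,\delta>0$ and a function $\Psi$ as in Theorem 1.2, extended by $0$ to $[0,\infty)$, such that the following estimates hold as $t\to\infty$. They are uniform over $0\le\chi\le1$ supported in $\{|\zeta|\le t^{\delta_0}\}$.*

*(i) For $|\zeta_1|\le t^{\delta_0}$,*
$$t^2Q_t\chi(\zeta_1)=\kappa\langle\chi,h^*\rangle h(\zeta_1)+O(t^{-\delta}).$$

*(ii) For $|z_1|\le t^{\delta_0}$ and all $y_1$,*
$$t^{2-\theta}Q_t\chi(\zeta_1)=\kappa\langle\chi,h^*\rangle\big(\Psi(y_1/\sqrt t)+o(1)\big)+O(t^{-\delta}).$$

*Proof.* We estimate $q_t(\zeta_0,\zeta_1)$ for $|\zeta_0|\le t^{\delta_0}$. We call *small* any quantity $O(t^{C\delta_0-\delta})$ with $C$ and $\delta$ independent of $\delta_0$. Small errors remain small after integration against $\chi$, and $\delta_0$ is chosen at the end.

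Paths outside $\mathcal G_t$ contribute a negligible amount to $Q_t\chi$. We may therefore impose or drop any property that holds on $\mathcal G_t$. On this event the total occupation times are

$$
s_\pm=\bar s_\pm t+O(t^{2/3}),\tag{3.11}
$$

so the path visits $o$. Call an end piece *long* if it lasts more than $\frac t4\min\bar s_\pm$. On $\mathcal G_t$, a long first piece lies above the interface and a long last piece lies below it, since otherwise $m$ or $m'$ would be negative.

*Step 1. Upper bounds.* By (3.2), the duration densities of long first and last pieces are bounded by
$$\omega_0=C(1+|y_0|)t^{-3/2},\qquad \omega_1=C\min\{(1+|y_1|)t^{-3/2},\,y_1^{-2}\}1_{y_1<o}.$$
Let $h_t$ be the part of the integral defining $h$ where $t(\xi)\le t$. There are four cases.

(a) Both end pieces are long. Their convolution has occupation density at most $\omega_0\omega_1$, and the middle piece has mass at most $C\sqrt t$. By (3.1), the contribution to $q_t$ is at most $C\omega_0\omega_1\sqrt t$.

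(b) Only the last piece is long. The middle piece then has $s_+\ge t/C$, so we may insert the weight $Cs_+/t$ and use (3.7). By Lemma 3.1(ii), the convolution of $s_+\Lambda$ with the last piece has occupation density at most $C\omega_1$. The first piece and $H^*_m$ together have mass $h^*(\zeta_0)$. The relevant part of $H$ has mass at most $Ct^\theta$. The contribution is at most $C\omega_1t^{\theta-1}h^*(\zeta_0)$.

(c) Only the first piece is long. The symmetric argument gives $C\omega_0t^{\theta^*-1}h_t(\zeta_1)$.

(d) Neither is long. The middle piece has $s_+s_-\ge t^2/C$, and (3.8) gives $Ct^{-2}h^*(\zeta_0)h_t(\zeta_1)$.

*Step 2. Proof of (i).* If $|\zeta_1|\le t^{\delta_0}$, cases (a)–(c) contribute a small amount to $t^2q_t$. Let $R=t^{1/40}$. In case (d), by (3.8) and Lemma 3.3(iii), the paths with an end piece satisfying $t(\xi)+|z(\xi)|>R/2$ also contribute a small amount.

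For the remaining paths, $m,m'\le R$ and the middle piece lasts $t+O(R)$. Integrate (3.9) over the two end pieces and use Lemma 3.3(iii) again. We obtain $t^2q_t=\kappa h^*(\zeta_0)h(\zeta_1)$ up to a small error.

*Step 3. Reduction of (ii).* Adding the four bounds gives

$$
t^{2-\theta}q_t\le C\big(h^*(\zeta_0)+t^{\delta_0-\theta}\big)\big(t^{-\theta}h_t(\zeta_1)+t\omega_1\big).\tag{3.12}
$$

We have $h_t(\zeta_1)\le C(t^{\delta_0}+(y_1^-)^2)^\theta$ by Lemma 3.3(i). The Cauchy–Schwarz inequality also gives $h_t(\zeta_1)\le Ct^\theta P_{y_1}(t(\xi)\le t)^{1/2}$. Hence the last factor in (3.12) is bounded. For large $t$, it is arbitrarily close to $0$ when $y_1/\sqrt t$ lies outside a large compact subset of $(-\infty,0)$.

It thus suffices to prove (ii) along sequences with $y_1/\sqrt t\to\eta<0$, with a positive continuous limit $\Psi(\eta)$. The vanishing of $\Psi$ at both ends then follows from (3.12).

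*Step 4. The limit.* Now $p_{y_1}\le C/t$ everywhere. As in (a), first pieces lasting more than $t^{1-\theta/3}$ contribute at most $Ct^{\delta_0+\theta/2-2}$, which is $t^{\theta-2}$ times a small quantity. For all other paths, the middle piece has $s_+=(\bar s_++o(1))t$. By (3.7) and (3.10), their contribution multiplied by $(\bar s_++o(1))t$ is

$$
\int\Pi(d\xi)\int H(d\xi'')\;\mathcal J_{z_0+z(\xi)}\big[t-t(\xi+\xi''),\ z_1-z_0-z(\xi+\xi'')\big].\tag{3.13}
$$

Here $\Pi$ is the convolution of the first piece with $H^*$, restricted to $z_0+z(\xi)>0$, and
$$\mathcal J_m=(s_+\Lambda1_{z>-m})*P_{y_1}.$$
As in (b), $\mathcal J_m[\cdot,\cdot]\le C/t$.

Up to a small error, $\Pi$ has mass $h^*(\zeta_0)$ and is carried by $\{t(\xi)+|z(\xi)|\le t^{1/2}\}$. Indeed, Lemma 3.3(iii) lets us restrict the first piece to $t(\xi)+|z(\xi)|\le t^{1/8}$. We then apply the bound on the duration marginal of $H^*_R$ with $R=2t^{1/8}$.

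For $m\le2t^{1/2}$, the condition $z>-m$ lies between the conditions $\hat z>\pm2t^{2/3}$, up to negligible mass. With either of these, $\mathcal J_m$ becomes Gaussian. Evaluate its occupation density at $(ts_+,ts_-)$ and multiply by $t$. By Lemma 3.1(i) and dominated convergence, the result converges, locally uniformly on $\{s_+\ne0\}$, to
$$j_\eta(s_+,s_-)=1_{s_+>0}\int_0^{b_+s_+/b_-}s_+\lambda_0(s_+,r)\,\mathsf k_{|\eta|/\sqrt D}(s_--r)\,dr .$$

Identify the $(t,z)$-plane with the $(s_+,s_-)$-plane through $t=s_++s_-$ and $z=b_+s_+-b_-s_-$. The normal fluctuations are of order $\sqrt t$. Hence the rescaled densities $t\mathcal J_m[t\,\cdot,t\,\cdot]$ converge to $j_\eta/(b_++b_-)$, locally uniformly off the line $s_+=0$. They are uniformly bounded and vanish for negative durations.

The measure $H_\infty$ does not charge the line $s_+=\bar s_+$, because it is locally finite and homogeneous and the dilates of that line are disjoint. By Lemma 3.2(iii), the inner integral in (3.13) is therefore
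$$\frac{t^{\theta-1}}{b_++b_-}\Big(\int j_\eta(\bar s-s)\,H_\infty(ds)+o(1)\Big).$$
This proves (ii) with
$$\Psi(\eta)=\frac1{\kappa b_-}\int j_\eta(\bar s-s)\,H_\infty(ds).$$
This function is continuous by dominated convergence. It is positive because $j_\eta>0$ in the open quadrant and $H_\infty$ charges every neighborhood of the origin. ∎

## 4. Long-time behavior for system (1.1)

### 4.1. The leading edge

For admissible $W$, set
$$M(t)=\langle W(t),h^*\rangle,\qquad I(t)=\langle W(t),1\rangle,\qquad h^*_a(z,y)=h^*(z-a,y).$$

**Lemma 4.1.** *For $W=\bar w$, we have $M(t)=M_\infty(e)+O(t^{-\delta})$, where $M_\infty$ is positive and continuous.*

*Proof.* Let $W$ be admissible and let $t\ge|z_*|$ be large. The constants below depend only on $K$ and on the parameters. The free solution has Gaussian tails outside $\{|\zeta|\le t^2\}$, so the errors in Lemma 2.1 remain negligible after integration against $1$ or $h^*_{\pm L}$. Lemmas 2.1(i) and 3.3(iv) give

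$$
I(t)\le C(|z_*|+L)t^{-\delta}.\tag{4.1}
$$

Suppose that $L^2\le s\le t$, or that $s=0$ and $W(0)$ vanishes on $\{z<L\}$. We have $|h^*_{\pm L}-h^*|\le CL$ everywhere, and $h^*\le CL^2$ on $\{z<L,\ y<L^2\}$. Together with Lemma 2.1(iii), this shows that both

$$
\langle W(s),h^*_{-L}\rangle\quad\text{and}\quad\langle W(s)1_{z\ge L},h^*_L\rangle\quad\text{equal}\quad M(s)+O(L^2I(s))+O(t^{-\infty}).\tag{4.2}
$$

Pair Lemma 2.1(i) with $h^*_{-L}\ge h^*$, and Lemma 2.1(ii) with $h^*_L\le h^*$. On the set $\{z<L,\ y\le o\}$ excluded from the latter, $h^*_L\le C$. Since $Q^*_th^*=h^*$, we obtain

$$
|M(t)-M(s)|\le CL^2I(s)+O(t^{-\infty}).\tag{4.3}
$$

Summing (4.3) over dyadic times and using (4.1) proves the convergence, uniformly in $e$. As $M(t)$ is continuous in $e$, so is $M_\infty$.

It remains to prove positivity. Let $K$ be an admissibility constant of $\bar w$. Let $W$ solve the equation with the maximal potential $K\min\{1,e^{-z/K}\}$ and with datum the indicator of $[z_*,z_*+1]\times[1,2]$. Take $z_*=(\log t_0)^{5/\theta^*}$, with $t_0$ large. For large $K'$, the function $\min\{1,e^{z/K'}\}$ is a supersolution, so $W$ is admissible with a constant independent of $t_0$.

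By Lemma 3.3(ii), $M(0)\ge C^{-1}\log^5t_0$. By (4.3), $M(t_0)\ge M(0)-C\log^4t_0$. By (4.1) and (4.3), the further changes along the times $2^jt_0$ have a sum that tends to $0$ as $t_0\to\infty$. Fix $t_0$ so large that $\lim M(t)>0$.

Since $\bar w(1)$ is positive, it dominates a positive multiple of $W(0)$. By comparison, $\bar w(1+t)$ dominates the same multiple of $W(t)$. Hence $M_\infty>0$. ∎

Define
$$\mathcal A(e)=\kappa\,(2\pi c/\alpha)^{1-N/2}M_\infty(e),\qquad \mathsf s(e)=\alpha^{-1}\log\mathcal A(e).$$

**Proposition 4.2.** *There is $\delta_1>0$ such that the following holds for large $t$, uniformly in $e$ and $|x'|\le t^{\delta_1}$.*

*(i) If $|\zeta|\le t^{\delta_1}$, then $t^\beta w\le\mathcal Ah+CL$. If also $z\ge L$, then $t^\beta w\ge\mathcal Ah-CL$.*

*(ii) If $|z|\le t^{\delta_1}$, then $t^{\beta-\theta}w\le\mathcal A\Psi(y/\sqrt t)+o(1)$ uniformly in $y$. If also $z\ge L$, equality holds.*

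*Proof.* Apply Lemma 2.1 to $w$ with $s=t^{\delta_0/3}$. At negligible cost, restrict $w(s)$ to $\{|\zeta|+|x'|\le s^2\}$.

Given $X$, the displacement in $x'$ is normal with covariance $2(ds_++Ds_-)$ times the identity. On $\mathcal G_t$, (3.11) and the identity $d\bar s_++D\bar s_-=c/2\alpha$ show that its density at the relevant points is
$$(2\pi ct/\alpha)^{1-N/2}\big(1+O(t^{-1/3})\big).$$
Up to this factor, we may replace $w(s)$ by $\bar w(s)$ and apply Proposition 3.5, translated by $\pm L$.

By (4.1), (4.2) and Lemma 4.1, the two resulting pairings with $h^*_{\pm L}$ equal $M_\infty+O(t^{-\delta})$. This proves (ii). For (i), use also $|h(z\pm L,y)-h(z,y)|\le CL$, and choose $\delta_1$ so small that $t^{-\delta}h\le1$ on $\{|\zeta|\le t^{\delta_1}\}$. ∎

### 4.2. Convergence to the travelling wave

In the rest of this section, a *solution* is a function $e^{\alpha z}\mathbf u(t,(ct+z)e+x',y)$, where $\mathbf u$ is any nonnegative bounded solution of the problem.

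By (1.2), the map $s\mapsto\partial_sF(y,0)s-F(y,s)$ is nondecreasing. Hence the difference of two solutions satisfies the linear equation (2.2) with a bounded nonnegative potential. Its positive part, evaluated along $X$ backward in time, is a submartingale.

The next lemma shows that a logarithmic discrepancy in the leading edge has no effect on the front.

**Lemma 4.3.** *There is $\delta>0$ with the following property. Let $K\ge1$, and let $S$ be large depending on $K$. Let $w_1,w_2$ be solutions for times in $[-S,0]$, bounded by $\min\{Ke^{\alpha z},(S+|\zeta|)^K\}$. Assume that at all these times*
$$w_1-w_2\le K\log^2S\quad\text{if }\ z\ge K\log^2S\ \text{ and }\ |\zeta|,|x'|\le S^2.$$
*Then $w_1-w_2\le S^{-\delta}$ at time $0$, for $|\zeta|,|x'|\le S^\delta$.*

*Proof.* Here $L=\log^2S$. Stop the process at the first time $\sigma$ such that
$$Z_\sigma\le-L,\qquad\text{or}\qquad \sigma\ge S/2\ \text{ and }\ Z_\sigma\ge KL,\qquad\text{or}\qquad\sigma=S.$$
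Leaving the box of size $S^2$ makes a negligible contribution. So does the first alternative, because $w_1\le Ke^{\alpha z}$.

If only the third alternative occurs, $Z$ stays in $[-L,KL]$ during $[S/2,S]$. Given $Y$, its increments over successive intervals of length $L^2$ are independent normal variables of variance at least $2DL^2$. This event therefore has probability at most $e^{-S/(CL^2)}$.

Under the second alternative, $w_1-w_2\le KL$ and $\tau_{-L}>S/2$. By Lemma 3.3(iv), its contribution is at most $CKL(|\zeta|+L)S^{-\delta}$. The result follows after decreasing $\delta$. ∎

*Proof of Theorem 1.1(i) and (ii).* Put $z_T=\mathsf s(e)-\frac\beta\alpha\log T$ and
$$w_T(\sigma,z,y,x')=e^{-\alpha z_T}\,w(T+\sigma,z+z_T,y,x').$$
This is the solution associated with a translate of $\mathbf u$. It is bounded by $C\min\{e^{\alpha z},T^\beta\}$. By Proposition 4.2(i) and Lemma 3.3(i), for $|\sigma|,|\zeta|,|x'|\le T^{\delta_1/2}$,

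$$
w_T\le h+C\log^2T,\qquad w_T\ge h-C\log^2T\quad\text{if }z\ge C\log^2T.\tag{4.4}
$$

Let $T\le T'\le2T$. Apply Lemma 4.3 with $S=T^{\delta_1/5}$ to $w_T$ and $w_{T'}$, in both orders. The two functions may come from different data and directions, and each may be translated in $\sigma$ and $x'$ by at most $S$, since (4.4) holds in all these cases. We find that they differ by at most $T^{-\delta}$ on $\{|\zeta|\le T^\delta\}$.

Summing over dyadic scales, we obtain a limit $\mathcal W(\zeta)$, independent of $\sigma$, $x'$, $e$ and the datum, such that

$$
|w_T-\mathcal W|\le CT^{-\delta}\quad\text{for }|\sigma|,|\zeta|,|x'|\le T^\delta.\tag{4.5}
$$

The mild formulation passes to the limit. Thus $e^{-\alpha z}\mathcal W$ is a bounded travelling wave for $\mathbf u$, and it defines $(\mathcal U,\mathcal V)$. Comparing (4.4) and (4.5) with $T$ a fixed power of $2+|\zeta|$ gives

$$
\mathcal W\le h+C\log^2(2+|\zeta|),\qquad \mathcal W\ge h-C\log^2(2+|\zeta|)\quad\text{if }z\ge C\log^2(2+|\zeta|).\tag{4.6}
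$$

By Lemma 3.3(ii), $\mathcal W\sim z^\theta$ as $z\to+\infty$. In particular the wave is nontrivial, hence positive. Part (ii) follows from (4.5), since both of its sides are negligible for $z\ge t^\delta$.

For $a>0$, apply Lemma 4.3 to $w_1=e^{-\alpha a}\mathcal W(z+a,y)$ and $w_2=\mathcal W$. Its hypothesis holds by (4.6) and Lemma 3.3(i). Letting $S\to\infty$ shows that the wave is nonincreasing in $z$. The monotonicity is strict by the Feynman–Kac formula, because the wave differs from its translates. Its limit as $z\to-\infty$ is a positive bounded solution independent of $t$ and $x$. ∎

### 4.3. The tip of the invasion

**Lemma 4.4.** *Fix $K$ and let $y_0\le-2S$. Let $w_1$ be a solution for times in $[-S,0]$, bounded by $(S+|z|+|y-y_0|)^K$. Assume that, as $S\to\infty$, $w_1(-S,\cdot)=1+o(1)$ uniformly on*
$$\{b_-S/2\le z\le2b_-S,\quad |y-y_0|\le S,\quad |x'|\le S\}.$$
*Then $e^{-\alpha z}w_1(0,z,y_0,0)\to\Phi(z)$ locally uniformly in $z$.*

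*Proof.* The function $e^{\alpha z}\Phi(z)$ is a bounded stationary solution in $\{y<0\}$ and tends to $1$ as $z\to+\infty$. Its absolute difference with $w_1$ gives a submartingale until the process reaches the interface. Start the process at $(z,y_0,0)$. Up to a negligible probability, it does not reach the interface before time $S$ and lies in the displayed set at that time. ∎

*Proof of Theorem 1.1(iii).* Let $y_0\to-\infty$, $S=|y_0|^{1/2}$ and $a=\alpha^{-1}\log(C_*|y_0|^{2\theta})$. By (4.6) and Lemma 3.3(ii), the solution $e^{-\alpha a}\mathcal W(z+a,y)$ satisfies the hypotheses of Lemma 4.4. ∎

*Proof of Theorem 1.2.* Let $\eta$ range over a compact subset of $(-\infty,0)$, and set
$$y_0=\eta\sqrt t,\qquad S=t^{\delta_1/2},\qquad a=\alpha^{-1}\log\big(\mathcal A(e)\Psi(\eta)t^{\theta-\beta}\big).$$
By Proposition 4.2(ii) and (2.3), the solution $e^{-\alpha a}w(t+\sigma,z+a,y,x')$ satisfies the hypotheses of Lemma 4.4. This proves (i).

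Taking for $\eta$ a maximum point of $\Psi$ gives the lower bound in (ii). For the upper bound, consider a point $((r(t,e)+z)e,y)$ at which $u$ or $v$ reaches the prescribed level, with $z$ bounded below. By (2.3), $z\le t^{\delta_1}/2$ for large $t$. Proposition 4.2(ii) then gives, at this point,
$$\mathbf u\le e^{-\alpha z}\big(\Psi(y/\sqrt t)+o(1)\big).$$
Hence $z$ is bounded and $y/\sqrt t$ lies in a fixed compact subset of $(-\infty,0)$. Part (i) applies there, and the strict monotonicity of $\Phi$ gives the upper bound. ∎

## Appendix A. Some properties of the occupation times

We prove Lemma 3.1.

*(i)* The variable $s_-(\xi_\ell)$ has density $\mathsf k_{a_-\ell}$. On $(0,\infty)$, the variable $s_+(\xi_\ell)$ has density $\mathbb E\,\mathsf k_{a_+\Gamma_\ell}$, where $\Gamma_\ell$ is the subordinator with exponent $r/(1+\varepsilon r)$. This subordinator has mean $\ell$ and variance $2\varepsilon\ell$. If $\varepsilon>0$, it has an atom of mass $e^{-\ell/\varepsilon}$ at $0$. Thus
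$$\lambda=\int_0^\infty\mathbb E\,\mathsf k_{a_+\Gamma_\ell}(s_+)\,\mathsf k_{a_-\ell}(s_-)\frac{d\ell}\ell,\qquad \lambda_0=\int_0^\infty\mathsf k_{a_+\ell}(s_+)\,\mathsf k_{a_-\ell}(s_-)\frac{d\ell}\ell .$$

Put $r_\pm=a_\pm/\sqrt{s_\pm}$. We use
$$\mathsf k_\ell(s)\le C\ell s^{-3/2}e^{-\ell/\sqrt s},\qquad \mathbb E\big[\Gamma_\ell e^{-r\Gamma_\ell}\big]=\frac{\ell\,e^{-\ell r/(1+\varepsilon r)}}{(1+\varepsilon r)^2}.$$
They give
$$\lambda\le\frac{C(s_+s_-)^{-3/2}}{\big(r_++r_-(1+\varepsilon r_+)\big)^2}\le C\lambda_0.$$
The same bound on $\mathsf k_\ell$ gives the estimate on $\{s_+=0\}$, where the density is $\int_0^\infty e^{-\ell/\varepsilon}\mathsf k_{a_-\ell}(s_-)\,d\ell/\ell$. Finally, $|\partial_\ell\mathsf k_\ell(s)|\le Cs^{-3/2}$ and $\mathbb E|\Gamma_\ell-\ell|\le C\sqrt\ell$. Hence
$$|\lambda-\lambda_0|\le Cs_+^{-3/2}\int_0^\infty\ell^{-1/2}\mathsf k_{a_-\ell}(s_-)\,d\ell=Cs_+^{-3/2}s_-^{-3/4}.$$

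*(ii)* We have $\int s_\pm\lambda_0\,ds_\mp=\frac12$ and $s_+s_-\lambda_0\le C$. Also $s_\pm\lambda\le C(s_+s_-)^{-1/2}$, and the convolution of $(s_+s_-)^{-1/2}$ with itself equals $\pi^2$. The part of $s_-\Lambda$ on $\{s_+=0\}$ has a bounded density in $s_-$. Its convolution with $s_+\Lambda$ is therefore bounded, by the bound on the $s_+$-marginal.

*(iii)* By (i), the duration marginal of $t\Lambda$ has a bounded density. The normal density is at most $Ct^{-1/2}$, which gives the second bound. If $|z|\le b_0t/2$, the region where $s_+$ or $s_-$ is less than $t/C$ contributes an exponentially small amount, and $\lambda\le Ct^{-2}$ elsewhere.

If $|z|\le t^{1/2}$, only the region $|s_+-\bar s_+t|\le t^{2/3}$ matters. There $\lambda=t^{-2}\lambda_0(\bar s_+,\bar s_-)(1+O(t^{-1/4}))$, and the variance is constant up to a factor $1+O(t^{-1/3})$. The normal density thus has integral $(b_++b_-)^{-1}+O(t^{-1/3})$ in $s_+$.

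*(iv)* The substitution $\varrho=\sqrt{(1-s)/s}$ gives
$$\int_{\hat z>0}\lambda_0(s,1-s)\,ds=\frac1\pi\int_0^{\sqrt{b_+/b_-}}\frac{a_+a_-\,d\varrho}{a_+^2\varrho^2+a_-^2}=\theta .$$
The integral over $\{\hat z<0\}$ is $\theta^*$.

On $\{t\le1\}$, the integrand in (iv) is bounded by $C(t+|z|)$, which is $\Lambda$-integrable there. This part converges to a limit independent of $r_1,r_2$.

On $\{t\ge1\}$, we compare $\Lambda$ with the measure $\Lambda_0$ that has occupation density $\lambda_0$ and $z=\hat z$. At duration $t$:

- the two occupation measures differ by $O(t^{-9/8})$ in total variation, as one sees by splitting at $s_+=t^{3/4}$ and using (i);
- the region $|\hat z|\le t^{5/6}$ has mass $O(t^{-7/6})$;
- outside that region, and up to negligible mass, $|z-\hat z|\le t^{2/3}$, so that $z$ and $\hat z$ have the same sign and $|e^{-r_2|z|/T}-e^{-r_2|\hat z|/T}|\le Ct^{-1/6}$.

The integrals against $\Lambda$ and $\Lambda_0$ therefore differ by $O(t^{-9/8})$ per unit duration, uniformly in $T$. By dominated convergence, their total difference tends to a constant independent of $r_1,r_2$.

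Finally, $\Lambda_0$ equals $t^{-1}dt\,\lambda_0(s,1-s)\,ds$ in the variables $t$ and $s=s_+/t$. Since
$$\int_1^\infty e^{-at/T}\frac{dt}t=\log T-\log a+\mathrm{const}+o(1),$$
the formula follows. The argument on $\{z<0\}$ is the same. ∎
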